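\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{bbm,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\edom}{edom}
\DeclareMathOperator{\edomst}{edom^{st}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\opm}{M}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\rr}{\mathbbm r}
\newcommand{\kk}{\mathbbm k}
\newcommand{\ulx}{\boldsymbol{x}}
\newcommand*{\mat}[1]{\opm_{#1}(\kk)}
\newcommand{\px}{\kk\langle\ulx\rangle}
\newcommand{\rx}{\kk(\!\langle\ulx\rangle\!)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
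\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the domain theorem]{A short proof of the domain theorem for noncommutative rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Vol\v{c}i\v{c}, the domain and the stable extended domain of a noncommutative rational function regular at a scalar point both equal the invertibility set of the pencil in its minimal realization. This note gives a short proof, whose main step is one evaluation on a two-parameter family of block bidiagonal matrices. For a realization of size $d$, the proof shows that only $2d-1$ ampliations need to be tested. It also extends to functions with no regular scalar point.
\end{abstract}

\maketitle

\section{Introduction}

A noncommutative rational function is a class of formal rational expressions that agree on tuples of matrices \cite{KVV12}; these classes make up the free skew field \cite{Ami,Coh}. Different expressions for one function can have different singularities, so it takes some care to say where the function is regular. Its \emph{domain} consists of the tuples at which at least one of its expressions can be evaluated. Its \emph{stable extended domain} consists of the tuples $X$ such that its evaluations on generic matrices are regular at all the ampliations $X\oplus\cdots\oplus X$. The first definition involves all expressions and the second involves infinitely many matrix sizes. The following theorem of Vol\v{c}i\v{c} \cite[Theorems 3.5 and 3.10]{Vol17} replaces both by one determinant. It has become a standard tool; see for instance \cite{JMS,Ram}.

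\smallskip
{\it If a noncommutative rational function is regular at a scalar point, then its domain and its stable extended domain are both equal to the invertibility set of the pencil in its minimal realization about that point.}
\smallskip

The theorem corrects and strengthens a result of Kaliuzhnyi-Verbovetskyi and Vinnikov \cite[Theorem 3.1]{KVV09}. The difficulty is to show that a singular point of the pencil lies outside the stable extended domain. The proof in \cite{Vol17} first factors the denominators of generic evaluations along direct sums, and deduces that the stable extended domain is closed under direct sums. It then uses the difference-differential calculus of \cite{KVV09} to show that backward shifts do not shrink this set. Finally, following \cite{KVV09}, it recovers the inverse of the pencil from iterated shifts. Porat and Vinnikov \cite{PV21} showed by synthesis and a Kalman decomposition that the pencil is invertible on the domain, but this does not address the stable extended domain. The latter was described for arbitrary functions in \cite{Vol18}, and identified with the domain in \cite{PV23}, by means of realizations about a matrix point.

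The proof given here needs no factorization of denominators, no closure under direct sums and no shift operators. If the pencil $L$ is singular at $X$, then $L(tX)^{-1}$ has a pole at $t=1$, and by minimality two words detect its leading coefficient. From these words we write down a plane of bidiagonal tuples through an ampliation of $X$. On this plane the function has a pole along a line, and the line passes through the ampliation. This is Proposition \ref{p:pole}. Together with Gaussian elimination it gives the theorem, in the following effective form (Theorem \ref{t:main}).

\smallskip
{\it If the minimal realization has size $d$, then membership in the domain is decided by the generic evaluations at the first $2d-1$ ampliations.}
\smallskip

Subsection \ref{ss:general}, which is not needed for this result, shows that the same plane yields the theorem of \cite{PV23} for functions with no regular scalar point.

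Several ingredients are borrowed. Evaluation on bidiagonal matrices is a basic device of free analysis \cite{KVV14}, and the use of minimality to prevent cancellation of poles is classical in one variable and central to \cite{KVV09}. Helton and McCullough \cite{HM} exclude hidden singularities of symmetric realizations by a perturbation argument in a similar spirit. Lemma \ref{l:gauss}, which gives the easy inclusion, is a case of \cite[Lemma 3.9]{Vol17}. We reprove it with the same Cayley--Hamilton idea, used once rather than at each step of an induction. The contribution of this note is the direct argument in Proposition \ref{p:pole}.

\section{Domains and minimal realizations}

This section fixes the terminology, which agrees with \cite{Vol17}, and illustrates the method on a small example.

\subsection{Three kinds of domains}

Let $\kk$ be a field of characteristic $0$ and let $\px$ be the free algebra on $\ulx=(x_1,\dots,x_g)$. A {\bf rational expression} is built from scalars and the $x_j$ by sums, products and inverses. It is defined at $X\in\mat{n}^g$ if all the inverses in it exist at $X$. Consider the expressions that are defined somewhere, and identify two of them if they agree wherever both are defined. The classes are the {\bf noncommutative (nc) rational functions}, and they form a skew field $\rx$ \cite{KVV12}. The {\bf domain} $\dom\rr$ of $\rr\in\rx$ is the set of tuples at which some representative of $\rr$ is defined, and $\dom_n\rr=\dom\rr\cap\mat{n}^g$.

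If $\dom_n\rr\ne\emptyset$, then $\rr$ can be evaluated on a tuple $\Xi$ of generic $n\times n$ matrices. The result is a matrix $\rr[n]$ of commutative rational functions in the entries of $\Xi$. A tuple $X\in\mat{n}^g$ belongs to the {\bf extended domain} $\edom\rr$ if $\dom_n\rr\neq\emptyset$ and all entries of $\rr[n]$ are regular at $X$, that is, if
\[
p\cdot\rr[n]\ \text{ has polynomial entries for some polynomial $p$ with } p(X)\ne0.
\]
The {\bf stable extended domain} is
\[
\edomst\rr=\{X\colon I_\ell\otimes X\in\edom\rr\ \text{ for all }\ell\in\N\}.
\]
An expression defined at $X$ is defined at every ampliation $I_\ell\otimes X$, and by Cramer's rule its generic evaluation is regular there. Hence
\begin{equation}\label{e:trivial}
\dom\rr\subseteq\edomst\rr.
\end{equation}

\subsection{Minimal realizations}

From now on $\rr\neq0$. (The zero function has a realization of size $0$, and there is nothing to prove for it.) If $\alpha\in\dom_1\rr$, then by \cite{BR,BGM} there are $d\in\N$, $\bb,\cc\in\kk^d$ and $A_1,\dots,A_g\in\mat{d}$ such that
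\[
\rr=\cc^\top L^{-1}\bb,\qquad L=I-\sum_{j=1}^gA_j(x_j-\alpha_j).
\]
This is a {\bf realization} of $\rr$ about $\alpha$ of size $d$, and it is {\bf minimal} if $d$ is as small as possible. For a minimal realization put
\[
\cD(\rr;\alpha)=\{X\colon\det L(X)\neq0\},\qquad\text{where}\quad L(X)=I-\sum_jA_j\otimes(X_j-\alpha_jI).
\]
For a word $w=x_{j_1}\cdots x_{j_k}$ write $|w|=k$ and $A_w=A_{j_1}\cdots A_{j_k}$. Minimality will be used only through the standard fact that
\begin{equation}\label{e:span}
\text{the columns $A_v\bb$ with $|v|<d$ span $\kk^{d}$, and the rows $\cc^\top A_u$ with $|u|<d$ span $\kk^{1\times d}$.}
\end{equation}
Indeed, $\bb\ne0$, and the span of $\{A_v\bb\colon|v|\le k\}$ grows strictly with $k$ until it is invariant under all $A_j$. Restricting to an invariant subspace that contains $\bb$ gives another realization of $\rr$, so the final subspace is $\kk^d$. Rows are treated in the same way.

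\subsection{Exposing a hidden singularity}

The function below was used in \cite[Example 2.1]{Vol17} to show that ampliations cannot be dispensed with.

\begin{exa}\label{ex:small}
Let $\rr=(1-x_1)x_2(1-x_1)^{-1}$ and $X=(1,0)\in\kk^2$. Scalars commute, so $\rr[1]$ is a polynomial and $X\in\edom\rr$. On the other hand,
\[
Z(s,t)=\left(\begin{pmatrix}s&0\\0&t\end{pmatrix},\begin{pmatrix}0&1-s\\0&0\end{pmatrix}\right)
\qquad\text{gives}\qquad
\rr(Z(s,t))=\begin{pmatrix}0&\frac{(1-s)^2}{1-t}\\0&0\end{pmatrix}.
\]
If $p\cdot\rr[2]$ has polynomial entries, then $p(Z(s,t))$ must vanish on the line $t=1$. This line contains $Z(1,1)=I_2\otimes X$, and so $I_2\otimes X\notin\edom\rr$.
\end{exa}

\section{Main results}

We first treat the points where the pencil is invertible. We then show that the computation in Example \ref{ex:small} can be carried out at every point where it is singular.

\subsection{Points where the pencil is invertible}

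\begin{lem}\label{l:gauss}
Let $L$ be a square matrix over $\px$ and let $\det L(X)\ne0$. Then $L$ is invertible over $\rx$, and $X$ is in the domain of every entry of $L^{-1}$.
\end{lem}

\begin{proof}
The functions whose domain contains $X$ form a subring $\cO$ of $\rx$. Evaluation at $X$ is a homomorphism on $\cO$, and an element with an invertible value is a unit of $\cO$. By the Cayley--Hamilton theorem there is a univariate polynomial $f$ such that $M=f(L)L=Lf(L)$ satisfies $M(X)=I$. Apply Gauss--Jordan elimination to $M$. The first pivot has value $I$ at $X$, so it is a unit of $\cO$. The row operations that normalize it and clear its column evaluate to the identity at $X$. Thus the new matrix again has value $I$, and the process continues to the last column. Hence $M$ is invertible over $\cO$, and so is $L$.
\end{proof}

Consequently, if $\rr=\cc^\top L^{-1}\bb$ and $\det L(X)\ne0$, then $X\in\dom\rr$ and $\rr(X)=(\cc^\top\otimes I)L(X)^{-1}(\bb\otimes I)$. Since $\kk$ is infinite, it follows that
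\begin{equation}\label{e:generic}
\rr[n]=(\cc^\top\otimes I)L(\Xi)^{-1}(\bb\otimes I)
\end{equation}
for every size $n$ at which $\det L(\Xi)$ is not the zero polynomial. For a realization about a scalar point this is every $n$.

\subsection{Points where the pencil is singular}

\begin{prop}\label{p:pole}
Let $\rr=\cc^\top L^{-1}\bb$ be a minimal realization about $0$ of size $d$, and let $X\in\mat{n}^g$. If $\det L(X)=0$, then $I_\ell\otimes X\notin\edom\rr$ for some $\ell\le2d-1$.
\end{prop}

\begin{proof}
In products with matrices of size $dn$ we write $A_w,\bb,\cc$ for their tensor products with $I_n$. Let $s,t$ be commuting indeterminates and put $R(t)=L(tX)^{-1}$. Then $R(0)=I$. Since $L(X)$ is singular, $R$ has a pole at $t=1$, say of order $\mu\ge1$. Let $W\ne0$ be the value of $(1-t)^\mu R(t)$ at $t=1$. By \eqref{e:span} there are words $u=x_{j_1}\cdots x_{j_m}$ and $v=x_{j_{m+1}}\cdots x_{j_{\ell-1}}$, possibly empty, such that $\ell\le 2d-1$ and
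\[
\cc^\top A_uWA_v\bb\ne0.
\]
With $E_{i,i+1}\in\mat{\ell}$ denoting matrix units, define a tuple $Z(s,t)$ of size $\ell n$ by
\[
Z_j(s,t)=\diag(\underbrace{s,\dots,s}_{m},t,s,\dots,s)\otimes X_j+(1-s)\sum_{i\colon j_i=j}E_{i,i+1}\otimes I_n.
\]
Note that $Z(1,1)=I_\ell\otimes X$.

After the canonical shuffle, $L(Z(s,t))$ is block upper bidiagonal. Its diagonal blocks are $L(sX)$, except for $L(tX)$ in position $m+1$, and its $i$th superdiagonal block is $-(1-s)A_{j_i}$. It is therefore invertible over $\kk(s,t)$, and we may substitute $\Xi=Z(s,t)$ in \eqref{e:generic}. By back substitution, the upper right $n\times n$ block of the result is $(1-s)^{\ell-1}F(s)R(t)G(s)$, where
\[
F(s)=\cc^\top R(s)A_{j_1}\cdots R(s)A_{j_m},\qquad
G(s)=A_{j_{m+1}}R(s)\cdots A_{j_{\ell-1}}R(s)\bb.
\]
The matrix $F(s)WG(s)$ is nonzero, because its value at $s=0$ is $\cc^\top A_uWA_v\bb$.

Now let $p$ be any polynomial such that $p\cdot\rr[\ell n]$ has polynomial entries. Then
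\[
p(Z(s,t))\,(1-s)^{\ell-1}F(s)R(t)G(s)
\]
is a matrix over $\kk[s,t]$. Multiplying it by $(1-t)^\mu$ and setting $t=1$ gives
\[
p(Z(s,1))\,(1-s)^{\ell-1}F(s)WG(s)=0
\]
over the field $\kk(s)$. So $p(Z(s,1))$ is the zero polynomial, and $s=1$ gives $p(I_\ell\otimes X)=0$.
\end{proof}

\begin{thm}\label{t:main}
Let $\rr\in\rx$ and $\alpha\in\dom_1\rr$. Then
\[
\dom\rr=\edomst\rr=\cD(\rr;\alpha).
\]
If a minimal realization of $\rr$ about $\alpha$ has size $d$, then $X$ belongs to this set if and only if $I_\ell\otimes X\in\edom\rr$ for $1\le\ell\le2d-1$.
\end{thm}

\begin{proof}
The substitution $\ulx\mapsto\ulx+\alpha$ translates all the sets involved and commutes with ampliations, so we can take $\alpha=0$. By Lemma \ref{l:gauss}, \eqref{e:trivial} and Proposition \ref{p:pole},
\[
\cD(\rr;0)\subseteq\dom\rr\subseteq\edomst\rr\subseteq\{X\colon I_\ell\otimes X\in\edom\rr\text{ for }1\le\ell\le2d-1\}\subseteq\cD(\rr;0).\qedhere
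\]
\end{proof}

The number of ampliations cannot be bounded independently of $\rr$.

\begin{exa}
Let $\rr=S_{2k}(x_1,\dots,x_{2k})(1-x_{2k+1})^{-1}$, where $S_{2k}$ is the standard polynomial, and let $X=(0,\dots,0,1)\in\kk^{2k+1}$. The Amitsur--Levitzki theorem \cite{AL} says that $S_{2k}$ vanishes on matrices of size at most $k$. Thus $\rr[\ell]=0$ and $I_\ell\otimes X\in\edom\rr$ for $\ell\le k$. In size $2k+1$, take $Z_j=(1-s)E_{j,j+1}$ for $j\le2k$ and $Z_{2k+1}=tI$. Then $\rr(Z)=(1-s)^{2k}(1-t)^{-1}E_{1,2k+1}$, and as in Example \ref{ex:small} we get $I_{2k+1}\otimes X\notin\edom\rr$.
\end{exa}

\subsection{Functions with no regular scalar point}\label{ss:general}

Every $\rr\in\rx$ has a {\bf linear representation} $\rr=\cc^\top L^{-1}\bb$, where $\bb,\cc\in\kk^d$ and $L=A_0-\sum_{j\ge1}A_jx_j$ is a $d\times d$ pencil that is invertible at some tuple of matrices \cite{CR,HMS}. Call it minimal if $d$ is as small as possible. The first equality in the next theorem is due to Porat and Vinnikov \cite{PV23}. Our proof only has to supply a substitute for \eqref{e:span}.

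\begin{thm}
If $\rr=\cc^\top L^{-1}\bb$ is a minimal linear representation, then
\[
\dom\rr=\edomst\rr=\{X\colon\det L(X)\neq0\}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{l:gauss} and \eqref{e:trivial}, it suffices to show that if $\det L(X)=0$, then some ampliation of $X$ lies outside $\edom\rr$. Choose $Y$ with $\det L(Y)\ne0$. After passing to ampliations, $X$ and $Y$ have the same size $n$. Put
\[
S=L(Y)^{-1},\qquad \cB=\Big\{\sum_{j\ge1}A_j\otimes H_j\colon H\in\mat{n}^g\Big\}.
\]

Let $\cU\subseteq\kk^d\otimes\kk^n$ be spanned by the columns of all the products $B_1S\cdots B_kS(\bb\otimes I)$ with $k\ge0$ and $B_i\in\cB$. We claim that $\cU$ is the whole space. It is invariant under $I\otimes\mat{n}$, so $\cU=U\otimes\kk^n$ for a subspace $U$ containing $\bb$. Let
\[
V=\{v\in\kk^d\colon A_jv\in U\text{ for }0\le j\le g\}.
\]
Then $L(Y)$ maps $V\otimes\kk^n$ injectively into $\cU$. Conversely, if $y\in S\cU$, then $\cB y\subseteq\cU$, and hence also $(A_0\otimes I)y=L(Y)y+\sum_{j\ge1}(A_j\otimes Y_j)y\in\cU$. So $y\in V\otimes\kk^n$, and the map is onto. Restricting the $A_j$ to maps $V\to U$ therefore gives a square pencil $L'$ that is invertible at $Y$, and $\rr=(\cc^\top|_V)(L')^{-1}\bb$. By minimality $U=\kk^d$, which proves the claim. Symmetrically, the rows of the products $(\cc^\top\otimes I)SB_1\cdots SB_k$ span $\kk^{1\times dn}$.

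Now write $X_t=(1-t)Y+tX$ and $R(t)=L(X_t)^{-1}$, so that $R(0)=S$. Let $W\ne0$ be the leading coefficient of the pole of $R$ at $t=1$. By the previous paragraph there are $B_i=\sum_{j\ge1}A_j\otimes H^{(i)}_j$ with
\[
(\cc^\top\otimes I)SB_1\cdots SB_m\,W\,B_{m+1}S\cdots B_{\ell-1}S(\bb\otimes I)\ne0.
\]
Let $Z(s,t)$ be the block upper bidiagonal tuple whose $\ell$ diagonal blocks are $X_s$, except for $X_t$ in position $m+1$, and whose $i$th superdiagonal block is $(1-s)H^{(i)}$. Again $Z(1,1)=I_\ell\otimes X$. The last two paragraphs of the proof of Proposition \ref{p:pole} apply with $X_s,X_t,B_i$ in place of $sX,tX,A_{j_i}$, since $F(0)WG(0)$ is the nonzero product just displayed. They give $I_\ell\otimes X\notin\edom\rr$.
\end{proof}

\end{document}
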